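\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathrsfs,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bN{{\mathbb N}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathscr A}}
\newcommand\cF{{\mathscr F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\cU{{\mathscr U}}
\newcommand\al{\alpha}
\newcommand\eps{\varepsilon}
\newcommand\la{\lambda}
\newcommand\si{\sigma}
\newcommand\wh{\widehat}
\newcommand\wt{\widetilde}
\newcommand\gt{\mathfrak t}
\newcommand\ev{{\mathrm e}}
\newcommand\od{{\mathrm o}}
\newcommand\br[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\diag}{diag}

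\begin{document}

\title[Eigenvalue asymptotics on a rectangle]{Eigenvalue asymptotics and the
inverse problem for Schr\"odinger operators with singular potentials on a
rectangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the asymptotics of all Dirichlet eigenvalues for a class of
Schr\"odinger operators with singular potentials on an arbitrary rectangle and
solve the corresponding inverse problem locally. It follows that, for a dense
set of H\"older continuous impedances $\rho$, the eigenvalues $E_j$ of
$-\rho^{-1}\Div\rho\nabla$ can be varied independently: every real sequence
with $|\mu_j-E_j|\le\delta j^{-1/1000}$ and $\delta$ small is the whole spectrum
of an infinite-dimensional family of operators of the same type. This contrasts
with the spectral rigidity known in two dimensions for regular coefficients.
\end{abstract}
\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
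\section{Introduction}

The subject of this paper is the direct and inverse eigenvalue problem for
Schr\"odinger operators with singular potentials on a plane rectangle. We rescale
the rectangle to $\Omega=(0,\pi)^2$ and put
$\nabla=(\partial_x,\sqrt\beta\,\partial_y)$, $\Div=\nabla\cdot{}$, and
$\Delta=\partial_x^2+\beta\partial_y^2$. The number $\beta>0$ is arbitrary.

The operators are defined in the factorised form. For a real-valued
$f\in C(\overline\Omega)$, let $T_f$ be the selfadjoint operator in
$L_2(\Omega)$ with the quadratic form
\begin{equation}\label{eq:1.1}
  \gt_f[\psi]=\int_\Omega e^{2f}|\nabla(e^{-f}\psi)|^2,
  \qquad e^{-f}\psi\in\mathring W^1_2(\Omega).
\end{equation}
For smooth $f$ this is the Dirichlet operator $-\Delta+V$ with
$V=\Delta f+|\nabla f|^2$, and in general \eqref{eq:1.1} gives a meaning to that
expression. The operator $T_f$ is unitarily equivalent to the acoustic operator
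$-\rho^{-1}\Div\rho\nabla$ with the \emph{impedance} $\rho=e^{2f}$, and its
spectrum is discrete.

In one dimension the relation between the potential and the spectrum is well
understood \cite{Bo,Ma,PT}, also for the distributional potentials
of~\cite{SS}. For $q\in W_2^{\al-1}(0,1)$, $\al\in[0,1]$, Hryniv and Mykytyuk
\cite{HM} proved that the deviations of the Dirichlet eigenvalues from the
unperturbed ones are given, in the leading order, by the Fourier coefficients of
the even part of~$q$. They used this to solve the inverse problem in the same
scale~\cite{HM4}. Two features of the resulting theory stand out. The eigenvalues
are subject to no constraints besides their order and asymptotics, and the
potentials with a given spectrum form an infinite-dimensional manifold.

On a rectangle, the first order of perturbation theory suggests the same picture.
Indeed, the potential
\begin{equation}\label{eq:1.2}
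  q(x,y)=\sum_{m,n\ge1}\wh q(m,n)\cos mx\cos ny
\end{equation}
formally shifts the eigenvalue $m^2+\beta n^2$ by $\frac14\wh q(2m,2n)$. The
corresponding inverse problem was taken up by Barcilon \cite{Ba} and by Knobel and
McLaughlin~\cite{KnM}, who matched finitely many eigenvalues; for finite parts of
the spectrum see also \cite{CdV}. The passage to the whole spectrum is blocked by
small denominators. The mean distance between the numbers $m^2+\beta n^2$ does not
grow, and perturbation formulae have been justified only outside a resonant set
of indices \cite{FKT,Fr,HMc}. Existence theorems with infinitely many spectral
data were obtained in \cite{DN,SDP} after replacing the Laplacian by a power of
it, which spreads the eigenvalues apart.

For operators of second order the known results point in the opposite direction.
Eskin, Ralston, and Trubowitz \cite{ERT} established rigidity for large classes of
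potentials on flat tori. Eskin and Ralston \cite{ER} treated generic rectangles
and found that, in a class of potentials with very regular even periodic
extensions, the Dirichlet isospectral sets are discrete. Further rigidity theorems
on surfaces are proved in \cite{GuK,HKLV}. We know of no published example of a
Schr\"odinger operator on a bounded plane domain whose eigenvalues can all be
varied independently.

Our main result is that such operators are dense.

\begin{theorem}\label{thm:main}
There is $\theta>0$ such that, for every rectangle, the functions
$f\in C^\theta(\overline\Omega)$ with the following properties are dense in the
real space $C(\overline\Omega)$. The eigenvalues $E_1<E_2<\dots$ of $T_f$ are
simple, and there is $\delta>0$ such that to every real sequence $\mu$ with
\begin{equation}\label{eq:1.3}
  |\mu_j-E_j|\le\delta j^{-1/1000},\qquad j\in\bN,
\end{equation}
and every $\xi$ in the unit ball of the real space $\ell_\infty$ there corresponds
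a real function $g=g_{\mu,\xi}\in C^\theta(\overline\Omega)$ for which
\begin{itemize}
\item[(a)] the eigenvalues of $T_g$ are exactly $\mu_1<\mu_2<\dots$;
\item[(b)] different pairs $(\mu,\xi)$ give different operators $T_g$;
\item[(c)] $g$ depends real-analytically on $(\mu,\xi)$, coincides with $f$ on
  $\partial\Omega$, and $g_{E,0}=f$.
\end{itemize}
\end{theorem}

\begin{corollary}
For a dense set of H\"older continuous impedances on a rectangle, any one
Dirichlet eigenvalue can be moved while all the others stay fixed, and the
operator has an infinite-dimensional family of isospectral deformations.
\end{corollary}

Theorem~\ref{thm:main} rests on an asymptotic formula with no exceptional indices.
To state it, we fix the exponents
\begin{equation}\label{eq:1.4}
  s_1=10^{-6},\quad s_2=10^{-3},\quad \si_1=2s_1,\quad\si_2=2s_2,\quad
  \eps=s_1/2,\quad\theta=\si_1,
\end{equation}
which we have not tried to optimise. Let $\cF_\si$ be the Banach space of real
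even functions $f(x)=\sum_{j\ne0}\wh f(j)e^{ijx}$ with the norm
$\sup|j|^{1+\si}|\wh f(j)|$; it is embedded in $C^\si$. Let $\cF$ consist of the
sums $f_0=f_1(x)+f_2(y)$ with $f_1\in\cF_{\si_1}$ and $f_2\in\cF_{\si_2}$. For
such $f_0$ the variables separate. The eigenvalues $D_k$ and the real orthonormal
eigenfunctions $\Phi_k$ of $T_{f_0}$ are then labelled by $k=(m,n)\in\bN^2$.

Put $w(k)=m^{-s_1}n^{-s_2}$ and let $\ell_w$ be the space of real double sequences
with the norm $\sup|\nu_k|/w(k)$. We denote by $X$ the Banach space of
distributions~\eqref{eq:1.2} with $\wh q\in\ell_w$; it lies in
$W_2^{\al-1}(\Omega)$ for $\al<s_1+s_2$. We write $X=X_\ev\oplus X_\od$ and
$q=q_\ev+q_\od$, where $q_\ev$ collects the terms with $m$ and $n$ both even. Thus
$q_\ev$ is the part of $q$ symmetric about both midlines of $\Omega$. The pairing
$\br{q,|\psi|^2}$ is understood as the limit over the partial sums
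of~\eqref{eq:1.2}, and $T_{f_0}+q$ is the form sum. Finally, $\la_k(q)$ is the
eigenvalue of $T_{f_0}+q$ that has the same ordinal number as $D_k$ has in the
spectrum of $T_{f_0}$.

\begin{theorem}\label{thm:asym}
There is a dense set of $f_0\in\cF$, called admissible, for which the numbers
$D_k$ are pairwise distinct and the following holds. For every $q\in X$ the
operator $T_{f_0}+q$ is selfadjoint and bounded below, has discrete spectrum, and
\begin{equation}\label{eq:1.5}
  \la_k(q)=D_k+\br{q,\Phi_k^2}+{\mathrm O}\bigl(w(k)|k|^{-\eps}\bigr),
  \qquad|k|\to\infty,
\end{equation}
uniformly on bounded subsets of $X$. The mapping $\cL q=(\br{q,\Phi_k^2})_k$ is
bounded from $X$ into $\ell_w$, and its restriction $\cL_\ev$ to $X_\ev$ is an
isomorphism onto $\ell_w$.
\end{theorem}

\begin{theorem}\label{thm:inv}
Assume that $f_0$ is admissible.
\begin{itemize}
\item[(a)] There is an open dense set $\cU\subset X$ containing $0$ such that, for
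$q\in\cU$, the spectrum of $T_{f_0}+q$ is simple, and the mapping
\[
  \cU\ni q\mapsto\bigl((\la_k(q)-D_k)_k,\ q_\od\bigr)\in\ell_w\times X_\od
\]
is a local real-analytic isomorphism.
\item[(b)] For every $\nu\in\ell_w$ there is $q\in X$, with $q_\od$ prescribed
arbitrarily, such that $\la_k(q)=D_k+\nu_k$ for all but finitely many $k$.
\end{itemize}
\end{theorem}

Thus the possible eigenvalue asymptotics in the class $T_{f_0}+X$ are described
completely, and the possible spectra are described locally.

The idea of the proof is to remove the resonances by a singular separable
perturbation. One-dimensional inverse theory lets us prescribe the two sequences
in $D_k=a_m+b_n$. If $f_0$ is only required to be H\"older continuous, each of
their terms can be displaced by almost the distance to its neighbour. We use this
freedom to make the sums $a_m+b_n$ almost uniformly separated, and widely
separated for the pairs of states that a potential couples strongly. The
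factorised form is borrowed from \cite{HM}, the analytic framework from
\cite{PT}, and the Lyapunov--Schmidt treatment of large eigenvalues from
\cite{KM}. The marking of dyadic blocks in Section~\ref{sec:spec} is akin to a
device in Ruzsa's construction of a Sidon sequence \cite{Ru}.

Section~\ref{sec:1d} develops the required one-dimensional theory, below the
$W_2^{-1}$ level. The sequences $(a_m)$ and $(b_n)$ are constructed in
Section~\ref{sec:spec}, and the sums with small denominators are estimated in
Section~\ref{sec:den}. We prove Theorem~\ref{thm:asym} in Section~\ref{sec:asym}
and apply it to the inverse problem in Section~\ref{sec:inv}.
Appendix~\ref{sec:app} contains two elementary lemmata.

In what follows $\br j=\max\{1,|j|\}$, and $\ell_\infty^s$ is the space of
sequences with the norm $\sup m^s|x_m|$. The constants implied in $\lesssim$ and
$\asymp$ do not depend on the running indices. A power of two may have a negative
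exponent. We use without comment that a locally bounded mapping from a complex
Banach space into a weighted $\ell_\infty$ space is analytic once its components
are.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{One-dimensional operators in the factorised form}\label{sec:1d}

In this section $\si\in(0,\frac12)$ is fixed, $s=\si/2$, and
\[
  h(j)=\br j^{-1-\si},\qquad h_m(j)=(m+|j|)^{-\si}\br j^{-1},\qquad
  \delta_m=m^{-\si}\log 2m .
\]
Clearly $h_m\le h$ and $\sum_jh_m(j)\lesssim\delta_m$. By Lemma~\ref{lem:A1}(b), the
$2\pi$-periodic functions with Fourier coefficients ${\mathrm O}(h(j))$ form a
Banach algebra $\cA_\si\supset\cF_\si$.

For $f\in\cF_\si$, let $S_f$ be the operator in $L_2(0,\pi)$ given by the
one-dimensional version of \eqref{eq:1.1}. Its eigenfunctions are $e^fu$, where
\begin{equation}\label{eq:2.1}
  -(e^{2f}u')'=\zeta^2e^{2f}u,\qquad u(0)=u(\pi)=0.
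\end{equation}
This is a regular Sturm--Liouville problem. Its eigenvalues $\zeta_m^2$,
$0<\zeta_1<\zeta_2<\dots$, are simple and continuous in $f$. We denote by $\phi_m$
the eigenfunctions of $S_f$ normalised by $\int_0^\pi\phi_m^2=1$.

\begin{lemma}\label{lem:2.1}
For $m\in\bN$ and $j\in\bZ$,
\[
  \sum_{l\in\bZ\setminus\{m\}}\frac{\br{j+l}^{-\si}\br{l+m}^{-\si}}{|l-m|}
  \lesssim\delta_m\br{j+m}^{-\si}.
\]
\end{lemma}

\begin{proof}
For $l\ge0$ we have $\br{l+m}^{-\si}/|l-m|\lesssim h_m(l-m)$, and
Lemma~\ref{lem:A1}(a) applies. For $l<0$ the denominator is $m+|l|$. If
$|j|\le2m$, we bound the numerator by $\br{j+l}^{-2\si}+\br{l+m}^{-2\si}$, and
Lemma~\ref{lem:A1}(c) gives $m^{-2\si}\lesssim m^{-\si}\br{j+m}^{-\si}$. If
$|j|>2m$, one of the numbers $|j+l|$ and $|l+m|$ is at least
$|j-m|/2\ge|j+m|/6$. We take that factor out and apply Lemma~\ref{lem:A1}(c) to the
other one.
\end{proof}

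\begin{proposition}\label{pro:2.2}
Every point of $\cF_\si$ has a complex neighbourhood to which all $\zeta_m$ and all
$\phi_m\in\cA_\si$, taken with suitable signs, extend analytically. Uniformly in
that neighbourhood,
\begin{equation}\label{eq:2.2}
  \zeta_m=m+2m\wh f(2m)+{\mathrm O}(m^{-\si}\delta_m),
\end{equation}
and $\phi_m=\sqrt{2/\pi}\sum_{j\in\bZ}z_{mj}\sin jx$ with
\begin{equation}\label{eq:2.3}
  |z_{mm}-1|+\sum_{j\ne m}|z_{mj}|\lesssim\delta_m,\qquad
  |z_{mj}|\lesssim h(j-m)+h(j+m).
\end{equation}
The remainder in \eqref{eq:2.2} vanishes to the second order at $f=0$.
\end{proposition}

\begin{proof}
Put $t_j=j\wh f(j)$ and let $f$ be complex with $|t_j|\le R\br j^{-\si}$. Consider
the equation
\begin{equation}\label{eq:2.4}
  y_j=t_{j+m}+\sum_{l\ne m}\frac{t_{j+l}\,y_l}{m+y_m-l},\qquad j\in\bZ,
\end{equation}
in the ball of radius $2R$ for the norm $\sup_j\br{j+m}^\si|y_j|$. Assume that
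$R\delta_m$ is small. Then $|y_m|\le\frac12$, and by Lemma~\ref{lem:2.1} the sum
in~\eqref{eq:2.4} has norm ${\mathrm O}(R^2\delta_m)$ and Lipschitz constant
${\mathrm O}(R\delta_m)$. Hence \eqref{eq:2.4} has a unique solution in the ball,
and it is analytic in $f$.

Put $\zeta=m+y_m$, $z_m=1$, and $z_j=y_j/(\zeta-j)$ for $j\ne m$. Then
\[
  \zeta=m+t_{2m}+{\mathrm O}(R^2m^{-\si}\delta_m),\qquad
  (\zeta-j)z_j=\sum_lt_{j+l}z_l\quad(j\in\bZ),
\]
and for $j\ne m$
\[
  |z_j|\lesssim R\,\frac{\br{j+m}^{-\si}}{|j-m|}
  \lesssim R\bigl(h_m(j-m)+h_m(j+m)\bigr).
\]
The functions $\phi=\sum z_j\sin jx$ and $\chi=\sum z_j\cos jx$ thus belong to
$\cA_\si$, and the equations for $z_j$ say that
\[
  \phi'=f'\phi+\zeta\chi,\qquad\chi'=-f'\chi-\zeta\phi.
\]
The products here are defined by convolving bounded and summable sequences of
Fourier coefficients, and they obey the Leibniz rule. Therefore
$(e^{-f}\phi)'=\zeta e^{-f}\chi$ and $(e^f\chi)'=-\zeta e^f\phi$, so that
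$u=e^{-f}\phi$ solves \eqref{eq:2.1}. Moreover,
$\int_0^\pi\phi^2=\pi/2+{\mathrm O}(R\delta_m)$, so that $\phi$ can be normalised
analytically. For real $f$ we identify $\zeta$ with $\zeta_m$ by continuity along
the segment $rf$, $r\in[0,1]$. This proves the claims for large $m$, and for all
$m$ if $R$ is small.

For the remaining finitely many $m$ only analyticity with values in $\cA_\si$ has
to be checked. Write \eqref{eq:2.1} as $u'=e^{-2f}v$, $v'=-\zeta^2e^{2f}u$, and
take $u(0)=0$, $v(0)=1$. The zeros of $u(\pi)$ in $\zeta^2$ are simple for real
$f$. Hence $\zeta_m$ and the corresponding $2\pi$-periodic functions $u,v\in C^1$
are analytic in $f$. Since $\wh v(j)={\mathrm O}(\br j^{-\si})$,
Lemma~\ref{lem:A1}(a) gives the same bound for the coefficients of $u'$. Thus $u$
and $e^fu$ lie in $\cA_\si$ and depend analytically on~$f$.
\end{proof}

We put
\[
  \omega_s(m,m')=|m-m'|^{-s}\quad(m\ne m'),\qquad\omega_s(m,m)=m^{-s},
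\]
and introduce the matrix $B(f)$ with the entries
$B_{mj}=\int_0^\pi\phi_m^2\cos2jx\,dx$, $m,j\in\bN$.

\begin{corollary}\label{cor:2.3}
For $f\in\cF_\si$ we have
\begin{equation}\label{eq:2.5}
  \sum_{j\ge1}j^{-s}\Bigl|\int_0^\pi\phi_m\phi_{m'}\cos jx\,dx\Bigr|
  \lesssim\omega_s(m,m').
\end{equation}
The operator $I+2B(f)$ is compact in $\ell_\infty^s$, depends analytically on $f$,
and vanishes for $f=0$.
\end{corollary}

\begin{proof}
By \eqref{eq:2.3} and Lemma~\ref{lem:A1}(b), the $j$-th Fourier coefficient of
$\phi_m\phi_{m'}$ is ${\mathrm O}\bigl(\sum_{\pm,\pm}h(j\pm m\pm m')\bigr)$.
Lemma~\ref{lem:A1}(a) now gives \eqref{eq:2.5} for $m\ne m'$. Next, the Fourier
coefficients of $\phi_m^2-\frac2\pi\sin^2mx$ have $\ell_1$-norm
${\mathrm O}(\delta_m)$. This gives \eqref{eq:2.5} for $m=m'$. It also shows that
$I+2B(f)$ is an analytic family of operators from $\ell_\infty$ into
$\ell_\infty^{3\si/4}$, and the latter space is compactly embedded in
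$\ell_\infty^s$.
\end{proof}

\begin{proposition}\label{pro:2.4}
There is a dense set of $f^\circ\in\cF_\si$ with the following property. For every
neighbourhood of $f^\circ$ there is $\eta>0$ such that each real sequence with
\[
  |a_m-\zeta_m^2(f^\circ)|\le\eta m^{1-\si},\qquad m\in\bN,
\]
equals $(\zeta_m^2(f))$ for some $f$ in that neighbourhood for which $B(f)$ is
invertible in $\ell_\infty^s$.
\end{proposition}

\begin{proof}
Identify the subspace of $\pi$-periodic functions in $\cF_\si$ with
$\ell_\infty^\si$ via $f\mapsto(2m\wh f(2m))$. Let $Z(f)$ be the derivative of the
mapping $f\mapsto(\zeta_m-m)\in\ell_\infty^\si$ along this subspace. The remainder
in \eqref{eq:2.2} is analytic with values in $\ell_\infty^{3\si/2}$. Hence
$Z(f)-I$ is compact and analytic in $f$, and $Z(0)=I$.

Fix $f$. By the analytic Fredholm theorem, $Z(rf)$ and $B(rf)$ are invertible for
all but finitely many $r\in[0,1]$. Thus both operators are invertible on an open
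dense subset of $\cF_\si$. At every point $f^\circ$ of that set the inverse
function theorem applies, since
$|\sqrt{a_m}-\zeta_m(f^\circ)|\lesssim\eta m^{-\si}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Construction of the unperturbed spectrum}\label{sec:spec}

The next statement is the core of the argument.

\begin{proposition}\label{pro:3.1}
Let $a_m^\circ=m^2+{\mathrm O}(m^{1-\si_1})$ and
$b_n^\circ=\beta n^2+{\mathrm O}(n^{1-\si_2})$ be strictly increasing sequences.
For every small $\eta>0$ there are sequences with
$|a_m-a_m^\circ|\le\eta m^{1-\si_1}$ and $|b_n-b_n^\circ|\le\eta n^{1-\si_2}$ such
that
\begin{equation}\label{eq:3.1}
  |a_m-a_{m'}|\asymp|m^2-m'^2|,\qquad|b_n-b_{n'}|\asymp|n^2-n'^2|,
\end{equation}
and, for all $m,m'$ and all $n'<n$,
\begin{align}
  |b_n-b_{n'}-a_m+a_{m'}|&\gtrsim n^{-3\si_1},\label{eq:3.2}\\
  |b_n-b_{n'}-a_m+a_{m'}|&\gtrsim n^{1/40}
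  \quad\text{if }\ n'\le n^{1/8}\ \text{ or }\ n-n'\le n^{3/4}.\label{eq:3.3}
\end{align}
\end{proposition}

\begin{proof}
Relations \eqref{eq:3.1} hold automatically for small $\eta$. The constants below
may depend on $\eta$.

\textbf{Step 1. The sequence $(a_m)$.} Let $p_0<p_1<\dots$ be the odd primes, and
let $L_i$ be the largest power of two not exceeding $\eta2^{i(1-\si_1)}$. With
$i=i(m)=\lfloor\log_2m\rfloor$, we take for $a_m$ a point of
\[
  L_i\,(\bZ+1/p_i)
\]
nearest to $a_m^\circ$. By a \emph{difference} we mean a number $a_m-a_{m'}$. A
difference with $m>m'$ is called \emph{pure} if $i(m)=i(m')$ and \emph{mixed}
otherwise. By \eqref{eq:3.1}, every bounded interval contains finitely many
differences.

\textbf{Step 2. The candidates for $b_n$.} Put $H_n=\eta n^{1-\si_2}$. Let $G_n$
and $\kappa_n$ be the largest powers of two not exceeding $n^{1/30}$ and
$\kappa_0n^{-2\si_1}$ respectively, where $\kappa_0\in(0,\min\{1,L_0\}]$ will be
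fixed in Step~6. We choose $b_n$ successively from the sets
\[
  \Lambda_n=\{b\in\kappa_n\bZ\mid|b-b_n^\circ|\le H_n,\
  \dist(b-n^{1/4},G_n\bZ)\le1\}.
\]
The last condition is omitted for $n<n_1$, where $n_1$ is such that
$H_n\ge G_n+2$ for $n\ge n_1$.

In Steps 2--5 we assume that $n\ge n_1^8$ is large and that
$b_{n'}\in\Lambda_{n'}$ have been chosen for $n'<n$. We drop the index $n$ in
$H_n$, $G_n$, and $\kappa_n$. The constants, and the meaning of ``large'', depend
neither on $\kappa_0$ nor on the previous choices. We have
$\#\Lambda_n\gtrsim H/(G\kappa)$, while an interval of length $2G$ contains
${\mathrm O}(1/\kappa)$ points of $\Lambda_n$. Deleting such an interval therefore
removes a proportion ${\mathrm O}(G/H)$ of $\Lambda_n$.

Write $d=n-n'$ and
\[
  J_d=\{x\in\bR\mid|x-(b_n^\circ-b_{n'})|\le2H\}\subset[c\,nd,\,C\,nd].
\]
For $b\in\Lambda_n$, the differences outside $J_d$ are at distance at least $H$
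from $b-b_{n'}$ and need no attention. Those in $J_d$ have the following
properties.

\begin{itemize}
\item[(i)] If $x=a_m-a_{m'}$ is mixed and $P\le L_{i(m')}$ is a power of two, then
$\dist(x,P\bZ)\gtrsim P/\log^4n$. Indeed, $x/P$ is a non-integer rational number
with denominator $p_{i(m)}p_{i(m')}$, and $m\lesssim n^2$.
\item[(ii)] If $1\le R\le d$, then all pure differences in $J_d$ are multiples of a
power of two $L(R)$, which depends only on $n$ and $R$ and satisfies
\[
  (nR)^{1/2}n^{-\si_1}\lesssim L(R)\lesssim(nR)^{1/2}.
\]
Indeed, a pure difference from the $i$-th block is a multiple of $L_i$ and is
${\mathrm O}(4^i)$, so that $2^i\gtrsim(nR)^{1/2}$.
\item[(iii)] If $1\le R\le\min\{d,n^{3/4}\}$, then $J_d$ contains
${\mathrm O}(KH(nR)^{-1/2})$ differences with $m'\le K$. Indeed,
$m\gtrsim(nR)^{1/2}$, so the numbers $a_m$ involved are at distances
$\gtrsim(nR)^{1/2}$ from each other, and $(nR)^{1/2}\le H$.
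\end{itemize}

\textbf{Step 3. The indices $n'\le n^{1/8}$.} By (iii) with $R=1$, the interval
$J_d$ contains ${\mathrm O}(Hn^{-1/4})$ differences with $m'\le n^{1/4}$. The other
differences in $J_d$ lie in ${\mathrm O}(\log^2n)$ cosets of one lattice $L\bZ$
with $L\asymp n^{(1-\si_1)/4}$. Altogether $J_d$ contains ${\mathrm O}(Hn^{-1/5})$
differences $x$. For all these $n'$ and $x$ we delete the points $b$ with
$|b-b_{n'}-x|\le G$. The deleted proportion of $\Lambda_n$ is
${\mathrm O}(Gn^{1/8-1/5})={\mathrm O}(n^{-1/24})$. Any remaining point taken as
$b_n$ satisfies \eqref{eq:3.3} for $n'\le n^{1/8}$.

\textbf{Step 4. The indices with $d\le n^{3/4}$.} By (ii) and (iii) with $R=d$, the
number of differences $x\in J_d$ that are pure or have $m'\le G^2$ is
${\mathrm O}(G^2H(nd)^{-1/2})$. The sum over $d\le n^{3/4}$ is
${\mathrm O}(G^2Hn^{-1/8})$. We again delete the points with
$|b-b_{n'}-x|\le G$, and lose a proportion
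${\mathrm O}(G^3n^{-1/8})={\mathrm O}(n^{-1/40})$.

The other differences in $J_d$ are avoided automatically. They are mixed, with
$L_{i(m')}\ge G$, so by (i) their distance from $G_{n'}\bZ$ is
$\gtrsim G/\log^4n$. On the other hand, $n^{1/4}-n'^{1/4}\le dn^{-3/4}\le1$, whence
$\dist(b-b_{n'},G_{n'}\bZ)\le3$ for all $b\in\Lambda_n$. Thus \eqref{eq:3.3} is
secured for $d\le n^{3/4}$.

\textbf{Step 5. The remaining indices.} Let $n'>n^{1/8}$ and $R<d\le2R$, where $R$
is one of the ${\mathrm O}(\log n)$ numbers $2^jn^{3/4}<n$, $j\ge0$. Put $L=L(R)$;
then $L\ge G$. We delete from $\Lambda_n$ the points of $b_{n'}+L\bZ$. For every
remaining $b$ we have $b-b_{n'}\in\kappa\bZ\setminus L\bZ$. By (ii), and by (i) with
$P=\kappa$, this number is at distance $\gtrsim\kappa/\log^4n$ from all differences.
This yields \eqref{eq:3.2}, and it remains to count the deleted points.

If $n'$ causes a deletion of $b$, then $b-b_{n'}\in G_{n'}\bZ$, and hence
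\begin{equation}\label{eq:3.4}
  \dist(n^{1/4}-n'^{1/4},G_{n'}\bZ)\le2.
\end{equation}
The numbers $n'\in[n-2R,n)$ satisfying \eqref{eq:3.4} are covered by
${\mathrm O}(1+Rn^{-3/4}/G)$ intervals of length $n^{3/4}$. For $R\le n/4$ this
holds because $G_{n'}\ge G/2$ and $n^{1/4}-n'^{1/4}\le2Rn^{-3/4}$. For $R>n/4$ we
note that a dyadic range $N\le n'<2N$ requires ${\mathrm O}(N^{1/4-1/30})$
intervals, and sum over $N$.

We claim that the indices $n'$ from one such interval delete
${\mathrm O}(n^{3/4}H/L)$ points. Take $C_1\ge1$ such that
$|b-b_{n'}-\beta(n^2-n'^2)|\le C_1H$ for all $b\in\Lambda_n$ and $n'<n$. If
$L\le4C_1H$, the claim is evident. Otherwise each $n'$ deletes at most one point,
and it does so only if
\[
  \dist\bigl(\beta(n^2-n'^2)/L,\bZ\bigr)\le C_1H/L.
\]
By Lemma~\ref{lem:A2}, the number of such $n'$ in the interval is
\[
  {\mathrm O}\bigl(n^{3/4}H/L+n^{3/4}H^{-1/2}+H^{1/2}\bigr).
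\]
The first term dominates since $H/L\gtrsim n^{-\si_2}$, and the claim follows.

By (ii), the number of points deleted for a given $R$ is thus
\[
  \lesssim\Bigl(n^{3/4}+\frac RG\Bigr)\frac HL
  \lesssim Hn^{\si_1}\Bigl(n^{-1/8}+\frac1G\Bigr)\lesssim\frac{Hn^{\si_1}}G .
\]
The proportion lost in this step is
${\mathrm O}(\kappa n^{\si_1}\log n)={\mathrm O}(n^{-\si_1}\log n)$.

\textbf{Step 6. Conclusion.} There is $n_0$, independent of $\kappa_0$, such that
for $n\ge n_0$ some point of $\Lambda_n$ survives Steps 3--5. We take it as $b_n$.
For $n<n_0$ we only require that $b_n-b_{n'}$ be not a difference for any $n'<n$.
This forbids a number of points that is bounded independently of $\kappa_0$, while
$\#\Lambda_n\to\infty$ as $\kappa_0\to0$. The choice is therefore possible for
small $\kappa_0$. These finitely many $n$ only affect the constants in
\eqref{eq:3.2} and \eqref{eq:3.3}.
\end{proof}

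We can now define the admissible functions. Take $f_1^\circ\in\cF_{\si_1}$ and
$f_2^\circ\in\cF_{\si_2}$ from the dense sets of Proposition~\ref{pro:2.4}, and apply
Proposition~\ref{pro:3.1} to the spectra of $S_{f_1^\circ}$ and
$\beta S_{f_2^\circ}$. For small $\eta$ we obtain $f_1$ and $f_2$, arbitrarily close
to $f_1^\circ$ and $f_2^\circ$, such that
\begin{itemize}
\item[(A1)] the eigenvalues $a_m$ of $S_{f_1}$ and $b_n$ of $\beta S_{f_2}$ satisfy
\eqref{eq:3.1}--\eqref{eq:3.3};
\item[(A2)] $B(f_j)$ is invertible in $\ell_\infty^{s_j}$, $j=1,2$.
\end{itemize}
We call $f_0=f_1(x)+f_2(y)$ \emph{admissible} if (A1) and (A2) hold. Such functions
are dense in $\cF$. Since $T_{f_0}=S_{f_1}\otimes I+\beta I\otimes S_{f_2}$, we have
$D_k=a_m+b_n\asymp|k|^2$, and $\Phi_k$ is the product of the corresponding
eigenfunctions. By (A1) the numbers $D_k$ are pairwise distinct.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
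\section{Estimates of the small denominators}\label{sec:den}

Fix an admissible $f_0$. For $k=(m,n)$ and $l=(m',n')$ put
\[
  M_{kl}=\omega_{s_1}(m,m')\,\omega_{s_2}(n,n'),\qquad
  d_k=\min_{l\ne k}|D_k-D_l|.
\]
Observe that $M_{kl}\le1$, $M_{kk}=w(k)$, and
$|k|^{-s_1-s_2}\le w(k)\lesssim|k|^{-s_1}$.

\begin{lemma}\label{lem:4.1}
The following estimates hold:
\begin{align}
  \sum_{l\ne k}\frac{M_{kl}^2}{|D_k-D_l|}&\lesssim w(k)|k|^{-\eps},\label{eq:4.1}\\
  \sum_{l\ne k}\frac{w(l)}{|D_k-D_l|}&\lesssim|k|^{-\eps},\label{eq:4.2}\\
  w(k)&\lesssim d_k|k|^{-\eps}.\label{eq:4.3}
\end{align}
\end{lemma}

\begin{proof}
Put $r=|k|$ and $N=\max\{n,n'\}$. Choose $C_0\ge2$ such that
$D_l-D_k\gtrsim|l|^2$ for $|l|>C_0r$. The bounds for this range given below show
that both series converge, so we may assume $r$ large. By \eqref{eq:3.1} and
\eqref{eq:3.2}, the numbers $D_l$ with $|l|\le C_0r$ are at distances
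$\gtrsim r^{-3\si_1}$ from each other. Hence
\begin{equation}\label{eq:4.4}
  \sum_{|l|\le C_0r,\ l\ne k}|D_k-D_l|^{-1}\lesssim r^{3\si_1}\log r
  \lesssim r^{4\si_1}.
\end{equation}

To prove \eqref{eq:4.1}, we split the sum into five parts, each consisting of terms
not counted before.

1) The terms with $n'=n$ contribute
\[
  \lesssim n^{-2s_2}\sum_{m'\ne m}|m^2-m'^2|^{-1}\lesssim n^{-2s_2}m^{-1/2}
  \le w(k)^2,
\]
and the terms with $m'=m$ are treated in the same way.

2) The terms with $|l|>C_0r$ contribute, with $(i,j)=l-k$,
\[
  \lesssim\sum_{ij\ne0,\ i^2+j^2\ge r^2}\frac{|i|^{-2s_1}|j|^{-2s_2}}{i^2+j^2}
  \lesssim r^{-2s_1-2s_2}\le w(k)^2.
\]

3) If $N\le r^{1/3}$, then $m\ge r/2$ and $|D_k-D_l|\gtrsim r|m-m'|$. These terms
contribute ${\mathrm O}(r^{-2/3}\log r)$.

4) If $N>r^{1/3}$ and $|n-n'|>\frac14N^{3/4}$, then
$M_{kl}^2\lesssim N^{-3s_2/2}\le n^{-s_2}r^{-s_2/6}$. By \eqref{eq:4.4}, these terms
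contribute ${\mathrm O}(n^{-s_2}r^{4\si_1-s_2/6})$.

5) In the remaining terms $N>r^{1/3}$ and $0<|n-n'|\le\frac14N^{3/4}$, so that
$\frac34n\le n'\le\frac43n$. Two such values of $n'$ differ by at most
$\frac12(\frac43n)^{3/4}\le(\frac34n)^{3/4}$. Thus \eqref{eq:3.3} applies to any
two distinct ones, as well as to $n$ and $n'$. For small $c>0$ it follows that
$|D_k-D_l|\ge cn^{1/40}$, and that all such $D_l$ in one interval of length
$cn^{1/40}$ have the same $n'$. By \eqref{eq:3.1} there are
${\mathrm O}(n^{1/80})$ of them. The contribution is therefore
$\lesssim n^{-1/80}\log r\lesssim r^{-1/240}\log r$.

In view of \eqref{eq:1.4}, all five bounds are ${\mathrm O}(w(k)r^{-s_1})$, which
proves \eqref{eq:4.1}.

In \eqref{eq:4.2}, the terms with $|l|>C_0r$ give ${\mathrm O}(r^{-s_1-s_2})$. Let
$|l|\le C_0r$. The terms with $n'>r^{1/24}$ give ${\mathrm O}(r^{4\si_1-s_2/24})$ by
\eqref{eq:4.4}. For each $n'\le r^{1/24}$, the terms with $|D_k-D_l|\ge r^{1/2}$
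give ${\mathrm O}(r^{-1/2})$, because the numbers $a_{m'}\asymp r^2$ are at
distances $\gtrsim r$ from each other. Their total is
${\mathrm O}(r^{1/24-1/2})$.

There remain the terms with $n'\le r^{1/24}$ and $|D_k-D_l|<r^{1/2}$. For them
$a_{m'}=D_k+{\mathrm O}(r^{1/2})$, so they all have the same $m'\asymp r$. Hence
$w(l)\lesssim r^{-s_1}$, and the numbers $D_l$ are at distances $\gtrsim1$ from each
other. They are also at distances $\gtrsim1$ from $D_k$. Indeed, if $n\le r^{1/3}$,
then $a_m=D_k+{\mathrm O}(r^{2/3})$ and so $m'=m$; if $n>r^{1/3}$, then
$n'\le n^{1/8}$ and \eqref{eq:3.3} applies. These terms give
${\mathrm O}(r^{-s_1}\log r)$, and \eqref{eq:4.2} follows.

Finally, the index $l$ at which $d_k$ is attained satisfies $|l|\asymp|k|$. Writing
\eqref{eq:4.2} for this $l$ and keeping only the $k$-th term, we get
\eqref{eq:4.3}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
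\section{Proof of Theorem~\ref{thm:asym}}\label{sec:asym}

Let $q$ belong to the complexification of $X$, $\|q\|\le R$. By \eqref{eq:2.5}, the
series defining $Q_{kl}=\br{q,\Phi_k\Phi_l}$ converges absolutely, and
\begin{equation}\label{eq:5.1}
  |Q_{kl}|\lesssim R\,M_{kl}.
\end{equation}
In particular, $\cL$ is bounded. On $X_\ev$ it acts on the sequence
$(\wh q(2m,2n))\in\ell_w$ as $B(f_1)$ in the first index followed by $B(f_2)$ in the
second one. Since $w$ is a product weight, both operations are invertible in
$\ell_w$ by (A2). Thus $\cL_\ev$ is an isomorphism.

We shall twice use the inequality
\begin{equation}\label{eq:5.2}
  \frac1{|D_l-z|\,|D_{l'}-z|}\le\frac1{|D_l-D_{l'}|}
  \Bigl(\frac1{|D_l-z|}+\frac1{|D_{l'}-z|}\Bigr),\qquad l\ne l'.
\end{equation}
For $z=0$ it gives, together with \eqref{eq:4.1},
\[
  \sum_{l,l'}\frac{M_{ll'}^2}{D_lD_{l'}}\lesssim\sum_l\frac{w(l)}{D_l}<\infty .
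\]
Hence the matrix $(D_l^{-1/2}Q_{ll'}D_{l'}^{-1/2})$ is of Hilbert--Schmidt class. By
dominated convergence it is the Hilbert--Schmidt limit of the matrices for the
partial sums of $q$. The form $\br{q,|\psi|^2}$ is therefore well defined and
compact relative to $\gt_{f_0}$. It follows that $T_{f_0}+q$ is a holomorphic family
of type (B) with compact resolvents \cite[Ch.~VII, \S4]{Ka}, and that it is
selfadjoint and bounded below for real $q$.

Fix $k$ and put $\gamma_l=|D_l-D_k|^{-1}$ for $l\ne k$. In
$\ell_2(\bN^2\setminus\{k\})$ we introduce the vector and the matrices
\[
  v=(\gamma_l^{1/2}Q_{lk}),\qquad K=(\gamma_l^{1/2}Q_{ll'}\gamma_{l'}^{1/2}),\qquad
  A(z)=\diag\bigl(\gamma_l(D_l-z)\bigr).
\]
If $|z-D_k|\le d_k/2$, then $\|A(z)^{-1}\|\le2$. By \eqref{eq:5.1} and
\eqref{eq:4.1} we have $\|v\|^2\lesssim R^2w(k)|k|^{-\eps}$. Using \eqref{eq:5.2}
with $z=D_k$ and then \eqref{eq:4.1} and \eqref{eq:4.2}, we get
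\[
  R^{-2}\|K\|^2\lesssim\Bigl(\sum_{l\ne k}\gamma_lw(l)\Bigr)^2
  +\sum_{l\ne k}\gamma_l\sum_{l'\ne l}\frac{M_{ll'}^2}{|D_l-D_{l'}|}
  \lesssim|k|^{-\eps}.
\]
Thus $\|K\|\le\frac14$ for $|k|\ge k_0(R)$.

The form domain consists of the functions
$\psi=c\,\Phi_k+\sum_{l\ne k}\gamma_l^{1/2}x_l\Phi_l$ with $x\in\ell_2$. The equation
$(T_{f_0}+q)\psi=z\psi$ is equivalent to the system
\[
  (A(z)+K)x=-cv,\qquad(D_k+Q_{kk}-z)c+v^{\mathrm T}x=0.
\]
So a point $z$ of the disc $|z-D_k|\le d_k/2$ is an eigenvalue if and only if
\begin{equation}\label{eq:5.3}
  z-D_k=Q_{kk}-v^{\mathrm T}(A(z)+K)^{-1}v,
\end{equation}
and then its eigenspace is one-dimensional. The last term in \eqref{eq:5.3} is
${\mathrm O}(R^2w(k)|k|^{-\eps})$. By \eqref{eq:4.3}, the whole right-hand side is
less than $d_k/2$ in modulus once $k_0(R)$ is large enough. By Rouch\'e's theorem,
\eqref{eq:5.3} has exactly one root in the disc, and this root is analytic in~$q$.

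Let now $q$ be real. Along the segment $tq$, $t\in[0,1]$, the root is a simple
eigenvalue that depends continuously on $t$ and starts at $D_k$. Its ordinal number
in the spectrum is therefore constant, and the root equals $\la_k(q)$. This proves
\eqref{eq:1.5} and the theorem. \qed

\begin{remark}\label{rem:5.1}
We have also shown that the remainders $\cR_k(q)=\la_k(q)-D_k-(\cL q)_k$ with
$|k|\ge k_0(R)$ extend analytically to the complex ball $\|q\|<R$ and are
${\mathrm O}(w(k)|k|^{-\eps})$ there. The sequences with this rate of decay form a
space that is compactly embedded in $\ell_w$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Application to the inverse spectral problem}\label{sec:inv}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
(a) Suppose that the spectrum of $T_{f_0}+q$ is simple. By Section~\ref{sec:asym}
and the perturbation theory of finitely many simple eigenvalues, it stays simple
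near $q$, and $(\la_k-D_k)_k$ is there a real-analytic mapping into $\ell_w$. Let
$\cU$ be the set of such $q$ at which the derivative of this mapping along $X_\ev$
is an isomorphism onto $\ell_w$. The set $\cU$ is open. It contains $0$, where the
derivative is $\cL_\ev$. The inverse function theorem applies at every point of
$\cU$, so only density remains to be proved.

Fix $q\in X$. By Rellich's theorem \cite[Ch.~VII, Theorem~3.9 and Remark~4.22]{Ka},
the eigenvalues and real orthonormal eigenfunctions of $T_{f_0}+tq$, $t\in[0,1]$,
can be arranged in analytic branches $\wt\la_k(t)$ and $\Psi_k(t)$ with
$\wt\la_k(0)=D_k$. Applying the resolvent, we see that $\Psi_k$ is analytic in the
form norm as well. For $|k|\ge k_0$ we have $\wt\la_k(t)=\la_k(tq)$, and this
eigenvalue is simple. The other branches are finite in number and distinct at
$t=0$. Hence the spectrum is simple for all but finitely many $t$.

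Define $Y(t):X_\ev\to\ell_w$ by $Y(t)\dot q=(\br{\dot q,\Psi_k(t)^2})_k$. For
$|k|\ge k_0$, its $k$-th component is the derivative of $\la_k$ at $tq$. By
Remark~\ref{rem:5.1}, $Y(t)-\cL_\ev$ is a family of compact operators that is
analytic in a neighbourhood of $[0,1]$, and $Y(0)=\cL_\ev$. By the analytic Fredholm
theorem, $Y(t)$ is invertible for all but finitely many $t\in[0,1]$. When the
spectrum is simple, $Y(t)$ is the derivative in question up to a permutation of
finitely many components. Thus $tq\in\cU$ for $t$ arbitrarily close to $1$.

(b) Given $\nu$ and $q_\od$, put $q^0=q_\od+\cL_\ev^{-1}(\nu-\cL q_\od)$, so that
$\cL q^0=\nu$. Let $\cR^N$ have the components $\cR_k$ for $|k|\ge N$ and $0$
otherwise. For large $N$, the mapping $\cR^N$ is analytic in the complex ball of
radius $2$ about $q^0$ and has there $\ell_w$-norm ${\mathrm O}(N^{-\eps})$. By the
Cauchy estimates, $u\mapsto-\cL_\ev^{-1}\cR^N(q^0+u)$ is then a contraction of the
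closed unit ball of $X_\ev$. If $u$ is its fixed point, then $q=q^0+u$ satisfies
$\cL q+\cR^N(q)=\nu$, as required.
\end{proof}

\begin{remark}
Part (a) fails for $f_0=0$, even when $\beta$ is irrational and the spectrum is
simple. Suppose that $t\cos x\cos y+u_t$, with $u_t\in X_\ev$ and $u_0=0$, is an
analytic isospectral family for $-\Delta$. The first order of perturbation theory
gives $\dot u_0=0$. For $m,n\ge2$, the second order gives
\[
  \wh{\ddot u_0}(2m,2n)=\frac12\sum_{\pm,\pm}\frac1{\pm2m\pm2\beta n+1+\beta}.
\]
The numbers $m-\beta n$ are dense in $\bR$, so the right-hand side is unbounded,
which is a contradiction. These are the resonances excluded by \eqref{eq:3.3}.
\end{remark}

To deduce Theorem~\ref{thm:main}, we bring the operators $T_{f_0}+q$ back to the
form~\eqref{eq:1.1}. Put $p=2/(1-s_2)>2$ and $p'=2/(1+s_2)$, so that
$W^1_p(\Omega)\subset C^{s_2}(\overline\Omega)$. By the Sobolev embeddings,
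functions in $W^1_p$ are bounded multipliers of $\mathring W^1_2$,
$\mathring W^1_{p'}$, and $W_p^{-1}=(\mathring W^1_{p'})^*$, and multiplication is
continuous from $\mathring W^1_2\times\mathring W^1_2$ into $\mathring W^1_{p'}$.

\begin{lemma}\label{lem:6.2}
Put $\rho_0=e^{2f_0}$. The mapping $(f_0,q)\mapsto\rho_0q$ is continuous from
$\cF\times X$ into $W_p^{-1}(\Omega)$ and injective in $q$. For
$v\in\mathring W^1_2$ and $\psi=e^{f_0}v$ we have
$\br{q,|\psi|^2}=\br{\rho_0q,|v|^2}$.
\end{lemma}

\begin{proof}
Regard $\rho_0$ and $q$ as distributions on the torus $(\bR/2\pi\bZ)^2$ that are
even in each variable. Since $e^{2f_j}\in\cA_{\si_j}$, Lemma~\ref{lem:A1}(a) shows
that the Fourier coefficients of $\rho_0q$ are
${\mathrm O}(\br i^{-s_1}\br j^{-s_2})$ and depend continuously on $(f_0,q)$ in the
corresponding norm. After division by $1+|i|+|j|$ they lie in $\ell_{p'}$, because
$p'(1+s_1+s_2)>2$. By the Hausdorff--Young inequality, $\rho_0q$ is a constant plus
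the divergence of an $L_p$ field, and continuity follows. The products of $\rho_0$
with the partial sums of $q$ converge to $\rho_0q$ in $W_p^{-1}$ by dominated
convergence. This gives the last claim.

Suppose that $\rho_0q$ vanishes in $\Omega$. Then it is supported by the lines
$x\in\pi\bZ$ and $y\in\pi\bZ$. Pairing $\rho_0q$ with a smooth function of one
variable gives a distribution in the other variable whose Fourier coefficients tend
to zero. Such a distribution vanishes if its support is finite. We apply this first
to test functions of $y$ supported off $\pi\bZ$, and then to all test functions of
$x$. It follows that $\rho_0q=0$ on the torus, whence $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It is enough to approximate a real trigonometric polynomial $f_*$ that is even in
each variable. The potential $V_*=\Delta f_*+|\nabla f_*|^2$ is a polynomial of the
same kind, so that
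\[
  V_*=V_1(x)+\beta V_2(y)+q_*,\qquad q_*\in X.
\]
The periodic ground state of $-d^2/dx^2+V_j$ is smooth, even, and positive. We write
it as $e^{f_j^*}$ with $f_j^*\in\cF_{\si_j}$ and put $f_0^*=f_1^*(x)+f_2^*(y)$. Then
$V_*=\Delta f_0^*+|\nabla f_0^*|^2+c_*+q_*$ with a constant $c_*$.

For $(f_0,q)\in\cF\times X$ consider the operator
\[
  Pu=-\Div(\rho_0\nabla u)+\rho_0(c_*+q)u,\qquad P:W^1_p\to W_p^{-1}.
\]
By Lemma~\ref{lem:6.2} it depends continuously on $(f_0,q)$ in norm. At the point
$(f_0^*,q_*)$ it equals $e^{f_0^*}(-\Delta+V_*)e^{f_0^*}$ and annihilates the
positive function $u_*=e^{f_*-f_0^*}$. At that point its restriction $P_0$ to
$\mathring W^1_p$ is invertible. Indeed, $-\Delta:\mathring W^1_p\to W_p^{-1}$ is an
isomorphism on a rectangle (use odd reflection), the perturbation $V_*$ is compact,
and the kernel is trivial since $T_{f_*}>0$.

Consequently, for $(f_0,q)$ near $(f_0^*,q_*)$ the function $u=u_*-P_0^{-1}Pu_*$
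solves $Pu=0$, equals $u_*$ on $\partial\Omega$, and is close to $u_*$ in $W^1_p$. In
particular, $u>0$ in $\overline\Omega$. The function
\[
  g(f_0,q)=f_0+\log u\in C^\theta(\overline\Omega)
\]
is continuous in $(f_0,q)$ and analytic in $q$. Its boundary values do not depend on
$q$, and $g(f_0^*,q_*)=f_*$. Testing the equation $Pu=0$ with $|v|^2/u$, where
$v\in C_0^\infty(\Omega)$, we obtain
\[
  \int_\Omega\rho_0|\nabla v|^2+\br{\rho_0(c_*+q),|v|^2}
  =\int_\Omega\rho_0u^2|\nabla(v/u)|^2.
\]
Multiplication by $u$ is an automorphism of $\mathring W^1_2$, so this identity
extends to all $v\in\mathring W^1_2$. It means that
\begin{equation}\label{eq:6.1}
  T_{g(f_0,q)}=T_{f_0}+q+c_*.
\end{equation}

Now choose an admissible $f_0$ close to $f_0^*$, and then $q_0\in\cU$ close to
$q_*$. The function $f=g(f_0,q_0)$ is as close to $f_*$ in $C^\theta$ as we wish.
By \eqref{eq:6.1}, $T_f$ has the simple eigenvalues $E_j=\la_k(q_0)+c_*$, where
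$j=j(k)\asymp|k|^2$ is the ordinal number of $D_k$. Since
$j^{-1/1000}\lesssim w(k)$, condition \eqref{eq:1.3} makes the sequence
$(\mu_{j(k)}-E_{j(k)})_k$ of norm ${\mathrm O}(\delta)$ in $\ell_w$. Identify
$X_\od$ with $\ell_\infty$. For small $\delta$, Theorem~\ref{thm:inv}(a) provides
$q=q_{\mu,\xi}\in\cU$ near $q_0$, analytic in $(\mu,\xi)$, such that
\[
  \la_k(q)+c_*=\mu_{j(k)}\quad\text{for all }k,\qquad(q-q_0)_\od=\delta\xi.
\]
The functions $g_{\mu,\xi}=g(f_0,q_{\mu,\xi})$ satisfy (a) and (c). Different pairs
$(\mu,\xi)$ give different $q$, hence different quadratic forms by
Lemma~\ref{lem:6.2}. This proves (b).
\end{proof}

We close with the limits of these results. The exponent $\theta$ is very small, and
the potential of $T_{f_0}$ is more singular than the perturbations $q$; the
regularity at which flexibility gives way to rigidity remains unknown. We also leave
open whether every sequence $(D_k+\nu_k)$ with $\nu\in\ell_w$ that is ordered like
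$(D_k)$ is a spectrum, that is, whether the finitely many exceptions in
Theorem~\ref{thm:inv}(b) can be removed by a suitable choice of $q_\od$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\appendix
\section{Two elementary lemmata}\label{sec:app}

\begin{lemma}\label{lem:A1}
Let $s\in(0,1)$, $j\in\bZ$, and $m\in\bN$. With constants depending only on $s$,
\begin{itemize}
\item[(a)] $\sum_ih(i)\br{j-i}^{-s}\lesssim\|h\|_{\ell_1}\br j^{-s}$ for every even
sequence $h\ge0$ that does not increase for $i\ge0$;
\item[(b)] $\sum_i\br i^{-1-s}\br{j-i}^{-1-s}\lesssim\br j^{-1-s}$;
\item[(c)] $\sum_i\br{j-i}^{-s}(m+|i|)^{-1}\lesssim m^{-s}$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the terms with $|j-i|\ge|j|/2$ obey the bound directly. In the others
$|i|>|j|/2$, so that $h(i)\le2\|h\|_{\ell_1}/|j|$, while the factors
$\br{j-i}^{-s}$ sum to ${\mathrm O}(|j|^{1-s})$. In (b) one of the numbers $|i|$ and
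$|j-i|$ is at least $|j|/2$. In (c) the terms with $|j-i|\le m$ give
${\mathrm O}(m^{-s})$, and each of the others is at most
$|j-i|^{-1-s}+(m+|i|)^{-1-s}$.
\end{proof}

\begin{lemma}\label{lem:A2}
Let $\al>0$, $c\in\bR$, and $\delta\in(0,\frac14)$. An interval of length $U\ge1$
contains
\[
  {\mathrm O}\bigl(\delta U+U(\al/\delta)^{1/2}+(\delta/\al)^{1/2}\bigr)
\]
integers $n$ with $\dist(\al n^2-c,\bZ)\le\delta$. The constant is absolute.
\end{lemma}

\begin{proof}
Majorise the indicator of $[-\delta,\delta]+\bZ$ by a multiple of the Fej\'er kernel
of order $\lfloor1/(2\delta)\rfloor$. The required number is then
\[
  \lesssim\delta U+\delta\sum_{1\le j\le1/\delta}
  \Bigl|\sum_ne^{2\pi ij\al n^2}\Bigr|.
\]
By van der Corput's second derivative estimate \cite[Theorem~2.2]{GK}, the inner sum
is ${\mathrm O}(U(j\al)^{1/2}+(j\al)^{-1/2})$. It remains to sum over $j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
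\end{document}
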